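\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\lap}{\lessapprox}
\newcommand{\tn}{\mathrm{tan}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\lceil #1\rceil}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\begin{document}

\title[Global rough solutions of Maxwell-Klein-Gordon]{Global solutions of the Maxwell-Klein-Gordon equations in three space dimensions for large data in $H^s$, $s>7/10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Maxwell-Klein-Gordon equations on $\R^{1+3}$ have global solutions of polynomially bounded norm for arbitrarily large Coulomb gauge data in $H^s\times H^{s-1}$, $s>7/10$. In the massless case the solution is the unique limit of smooth solutions. The previous threshold was $5/6$. The new range crosses the exponent $3/4$, below which the standard model equations fail. We use the energy flux through null planes to follow high frequency waves far beyond the lifespan given by the local theory.
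\end{abstract}
\maketitle

\section{Introduction and main results}
\noindent We study the system
\begin{equation}\label{mkg}
\partial^\nu F_{\sigma\nu}=j_\sigma,\qquad D^\nu D_\nu\phi=m^2\phi
\end{equation}
on $\R^{1+3}$ with metric $\mathrm{diag}(-1,1,1,1)$ and mass $m\ge0$, where
\[
F_{\sigma\nu}=\partial_\sigma A_\nu-\partial_\nu A_\sigma,\quad D_\nu=\partial_\nu+iA_\nu,\quad \Phi_\nu=D_\nu\phi,\quad j_\nu=\operatorname{Im}(\phi\overline{\Phi_\nu}).
\]
Bold letters denote spatial parts, $E_k=F_{0k}$, and $B=\operatorname{curl}\bA$. We impose the Coulomb condition $\dv\bA=0$. With the Leray projection $\mathcal P$ the equations become
\begin{gather}
\square\bA=-\mathcal P\mathbf j,\qquad \Delta A_0=-j_0,\qquad \Delta\partial_tA_0=-\dv\mathbf j,\label{eqA}\\
\square\phi=-2iA^\nu\partial_\nu\phi+i(\partial_tA_0)\phi+A^\nu A_\nu\phi+m^2\phi.\label{eqphi}
\end{gather}
The state of $u=(A,\phi)$ at time $t$ is $u[t]=(\bA,\partial_t\bA,\phi,\Phi_0)(t)$, and it determines $A_0(t)$. Let $\cH^s$ be the space of states in $(H^s\times H^{s-1})^2$ whose first two components are divergence free. The energy corresponds to $s=1$, and scaling to $s=1/2$.

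Data in $\bigcap_s\cH^s$ have global solutions, which we call smooth, by Eardley and Moncrief \cite{EM}. Finite energy solutions are global by Klainerman and Machedon \cite{KM} in Coulomb gauge and by Selberg and Tesfahun \cite{ST} in Lorenz gauge. Below the energy, local well-posedness for $s>3/4$ is due to Cuccagna \cite{C} in Coulomb gauge and to Pecher \cite{P} in Lorenz gauge. Machedon and Sterbenz \cite{MS} reached $s>1/2$ for small data, although the standard model equations fail for $s<3/4$.

It is natural to ask whether these rough solutions are global. Keel, Roy and Tao \cite{KRT} proved this for $s>\sqrt3/2$ by the $I$-method, and named $s>3/4$ as a range one might hope for. Gavrus \cite{G} obtained $s>5/6$, also for the Yang-Mills equations. Our result is the following.

\begin{theorem}\label{main}
Let $m\ge0$ and $\frac7{10}<s<1$.
\begin{enumerate}
\item[(a)] There is $p=p(s)$ such that smooth solutions satisfy
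\[
\|u[t]\|_{\cH^s}\le C\big(s,m,\|u[0]\|_{\cH^s}\big)(1+|t|)^p,\qquad t\in\R.
\]
\item[(b)] All data in $\cH^s$ have a global solution $u[\cdot]\in C(\R,\cH^s)$ obeying this bound. For any sequence of smooth data converging to them in $\cH^s$, a subsequence of the solutions converges to such a solution in $C([-T,T],\cH^s_{loc})$ for every $T$.
\item[(c)] If $m=0$, the limit does not depend on the approximation, and the solution map $\cH^s\to C([-T,T],\cH^s_{loc})$ is continuous.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Parts (a) and (b) use no rough local theory. Part (c) uses \cite{MS}, which is the only reason for assuming $m=0$ there.
\item We do not reach the scaling exponent. The range $1/2<s\le7/10$ remains open.
\end{itemize}

To explain the proof, rescale so that the energy below a large frequency $M$ is small. The local theory then applies on intervals of length one. We show that waves of frequency $M$ behave like free waves, up to a phase, on intervals of length $M$. The reason is that a wave moving in direction $\om$ feels only one component of the potential. This component is a derivative along the null ray, plus terms controlled by the energy flux through null planes. On each long interval the smoothed energy changes by a fraction $M^{-1/2}$. So it is controlled up to time $M^{3/2}$, and this gives the exponent $7/10$.

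Several tools are borrowed. The smoothed energy is that of \cite{KRT}, and flux as a source of bilinear estimates appears in \cite{KM1,KlRT}. Direction dependent phases are used in \cite{RT,KST}, frequency dependent time intervals in \cite{BC}, norms along null rays in \cite{Ta}, counting of wave packets in \cite{SmT}, and frequency envelopes in \cite{T}. Lemma \ref{null} is a physical space relative of the cancellation found in \cite{MS}.

Section 2 contains the null structure. In Section 3 we state the rescaled result and prove the linear and bilinear estimates. Section 4 treats the trilinear forms. The rescaled result is proved in Section 5, and Theorem \ref{main} in Section 6.

\section{Null structure}
\noindent{\bf Null structure along rays.}
For $\om\in S^2$ let $\partial_\parallel=\om\cdot\nabla$ and $L=L_\om=\partial_t+\partial_\parallel$. The subscript $\perp$ and the index $a$ refer to $\om^\perp$. For a one-form $G$ put $G_L=G_0+\om\cdot\mathbf G$ and $G_\tn=(G_L,G_\perp)$. Define
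\[
V=V_\om=A_L,\qquad \alpha_k=F_{0k}+\om^lF_{lk}=LA_k-\partial_kV,\qquad \rho=\om\cdot\alpha=\om\cdot E.
\]

\begin{lemma}\label{null} Solutions in Coulomb gauge satisfy
\begin{align}
\Delta V&=-\dv\alpha=L\rho-\partial_\parallel\rho-j_L,\label{n1}\\
\Delta_\perp V&=L(\rho-\partial_\parallel V)-j_L-\partial_\parallel\Delta^{-1}(\dv_\perp j_\perp+\partial_\parallel j_L),\label{n2}\\
\Delta_\perp\rho&=L\,\partial_a(F_{0a}+\om^lF_{al})-\dv_\perp j_\perp.\label{n3}
\end{align}
\end{lemma}
\begin{proof}
Contracting Maxwell's equations with $L$ gives
$j_L=\partial_t\rho+\dv\alpha=L\rho+\dv_\perp\alpha_\perp$. This and $\dv\bA=0$ give \eqref{n1}. Next,
\[
\Delta_\perp V=L\dv_\perp A_\perp-\dv_\perp\alpha_\perp,\qquad \dv_\perp A_\perp=\partial_\parallel A_0-\partial_\parallel V,
\]
and $\Delta LA_0=-\dv_\perp j_\perp-\partial_\parallel j_L$ by \eqref{eqA}. This is \eqref{n2}. For \eqref{n3} let $f=\om^l\partial_aF_{al}$. Maxwell's equations give $\dv_\perp j_\perp=\partial_t\dv_\perp E_\perp+\partial_\parallel f$, and $dF=0$ gives $\Delta_\perp\rho=\partial_\parallel\dv_\perp E_\perp+\partial_tf$. Add the two.
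\end{proof}

For $v=\phi$ or $\bA$, the half waves $w^\pm=(\partial_t\mp i|\nabla|)v$ solve $(\partial_t\pm i|\nabla|)w^\pm=-\square v$. With $\hat D=\nabla/(i|\nabla|)$ we have
\begin{equation}\label{half}
G^\nu\partial_\nu\phi=-\tfrac12\sum_\pm(G_0\pm\mathbf G\cdot\hat D)w^\pm.
\end{equation}
The frequency $\xi$ of $w^\pm$ travels in direction $\om=\pm\xi/|\xi|$, so its coefficient is $G_L$.

\medskip\noindent{\bf Null forms.}
Let $\xi_0+\xi_1+\xi_2=0$ with $|\xi_0|\sim\la\lesssim\mu\sim|\xi_1|\sim|\xi_2|$. Let $\theta$ be the angle between the lines $\R\xi_0$ and $\R\xi_1$. Heron's formula gives, for all signs,
\begin{equation}\label{res}
\big|\pm|\xi_0|\pm|\xi_1|\pm|\xi_2|\big|\gtrsim\la\theta^2 .
\end{equation}
If $\theta\ll1$, the left side is $\gtrsim\la$ unless the three waves travel in the same direction up to $O(\theta)$.

A trilinear form is a \emph{null form} if its symbol is $O(\theta)$, with the corresponding derivative bounds, on each piece of the Whitney decomposition into angular caps of size $\theta$. If $\dv\bA=0$, then $\int(\bA\cdot\nabla\phi)\overline{\phi'}$ is $\mu$ times a null form when $\bA$ has the lowest frequency. It is $\la$ times a null form when one of the scalars has the lowest frequency.

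\medskip\noindent{\bf The smoothed energy.}
We use smooth dyadic projections in $x$, written $u_\la=P_\la u$ and $u_{\le\la}$. For a given $R$ put $\tilde A=A_{\le R}$ and $\tilde\phi=\phi_{\le R}$, and form $\tilde F,\tilde D,\tilde\Phi,\tilde j$ from these. Let
\[
\varepsilon=\tfrac12\big(|\tilde E|^2+|\tilde B|^2+|\tilde\Phi_0|^2+|\tilde{\mathbf\Phi}|^2+m^2|\tilde\phi|^2\big),\qquad \mathcal E_R=\int\varepsilon\,dx,
\]
and let $\cJ=\mathbf j_{\le R}-\tilde{\mathbf j}$, $\cG=(\tilde D^\nu\tilde D_\nu-m^2)\tilde\phi$. For $\chi=\chi(t-x\cdot\om)$ the usual computation gives
\begin{equation}\label{energy}
\frac d{dt}\int\chi\varepsilon=\int\chi'\varepsilon_\om+\int\chi\big(\tilde E\cdot\cJ-\operatorname{Re}(\overline{\tilde\Phi_0}\,\cG)\big),
\end{equation}
where $\varepsilon_\om\sim|\tilde\alpha|^2+|\om\cdot\tilde B|^2+|\tilde\Phi_\tn|^2+m^2|\tilde\phi|^2$ is the flux density.

\section{Estimates on long time intervals}
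Fix $\frac12<\gamma<\frac35$ and $\eta>0$, and let $M$ be a large dyadic number. Let $e(\la)>0$ be nondecreasing, with $\la^{-\gamma}e(\la)$ nonincreasing and
\[
e(\la)=\delta\quad\text{for }\la\le M,\qquad m^2\le\delta\le M^{-\eta}.
\]

\begin{theorem}\label{scaled}
Let $M\ge M_0(\gamma,\eta)$. If a smooth solution satisfies $\mathcal E_R(0)\le e(R)$ for all dyadic $R\ge M$, then $\mathcal E_R(t)\le2e(R)$ for these $R$ and $|t|\le M^{3/2}$.
\end{theorem}

\noindent{\bf The spaces.}
Let $1\le\tau\le M$ be dyadic and let $I$ be an interval with $|I|\le\tau$. Space-time norms refer to $I\times\R^3$. We put
\[
\bl=\max(\la,\tau),\qquad y(\la)=\tau^{1/2}(\bl/\tau)^{2/5}\le\bl^{1/2},
\]
and note that $e(\la)\le\delta(\bl/\tau)^\gamma$. An $\om$-ray is a set $\ell=\{(t,x+t\om):t\in I\}$, with measure $dt$. The norm on null planes is
\[
\|G\|_{\Sigma_\om}^2=\sup_{r\in\R}\int_I\int_{\om^\perp}|G(t,(t-r)\om+z)|^2\,dz\,dt.
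\]
Convolution in $x$ with an $L^1$ kernel is bounded in this norm.

Extend functions by zero outside $I$, and let $\Delta_hv(t,x)=v(t+h,x+h\om)-v(t,x)$. Define
\[
\|v\|_{Y_\om}=\big\|\sup_t|v(t,x+t\om)|\big\|_{L^2_x},\qquad
\|v\|_{X_\om}=\|v\|_{Y_\om}+\sup_{h>0}h^{-1/2}\|\Delta_hv\|_{L^2}.
\]
If $t_0$ is the left endpoint of $I$, then
\begin{equation}\label{dual}
\|v\|_{X_\om}\lesssim\|v(t_0)\|_{L^2}+\sup_{\|v'\|_{X_\om}\le1}\Big|\iint L_\om v\,\overline{v'}\Big|.
\end{equation}
To see this, use the coordinates $(t,x-t\om)$ and test with $g(x)1_{t\le t(x)}$ and with $h^{-1/2}\int_{t-h}^tg\,dt'$, where $g$ is normalized in $L^2$.

Let $\Pi_\om$ be a smooth even cutoff to $|\xi_\perp|\lesssim1$, $|\xi|\lesssim\tau^{1/2}$, and put $V^\Pi_\om=\Pi_\om V_\om$. The real phase $\Psi_\om$ is defined by
\[
L_\om\Psi_\om=-V_\om^\Pi,\qquad\Psi_\om(t_0)=0.
\]
For $\mu\ge\tau$, $\mu>1$, let $\theta_\mu=(\mu\tau)^{-1/2}$ and $\ka_\mu=\mu\theta_\mu\ge1$. A \emph{wave} of frequency $\mu$ and sign $\pm$ is a sum $\psi=\sum_\om\psi_\om$ over a $\theta_\mu$-net in $S^2$, where $\psi_\om$ has spatial Fourier support in a sector
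\[
\pm\xi\cdot\om\sim\mu,\qquad|\xi_\perp|\lesssim\ka_\mu .
\]
On this sector $\partial_t\pm i|\nabla|=L_\om+O(\tau^{-1})$. A wave is declared either \emph{charged} ($q=1$) or \emph{neutral} ($q=0$), and we set
\[
\|\psi\|_Y^2=\sum_\om\|\psi_\om\|_{Y_\om}^2,\qquad\|\psi\|_S^2=\sum_\om\|e^{-iq\Psi_\om}\psi_\om\|^2_{X_\om}.
\]
We regard $w_\mu^\pm$ as a wave by means of a smooth partition $P_\mu=\sum_\om P_{\mu,\om}$. It is charged for $\phi$ and neutral for $\bA$. A frequency $\la<\tau$ is measured on subintervals of length $\la$, with $\la$ in place of $\tau$. When $\la\sim\tau$ this is done without comment.

\medskip\noindent{\bf The bootstrap assumptions.}
Let $K$ be a large constant. Until the end of Section 5 we assume that on $[0,T]$, $T\le M^{3/2}$, the following hold for all $R\ge M$, $\om$, $\tau$, $\mu\ge\tau$ and $I\subset[0,T]$:
\begin{equation}\label{boot}
\mathcal E_R\le3e(R),\qquad\|\varepsilon_\om^{1/2}\|_{\Sigma_\om}\le Ke(R)^{1/2},\qquad\|w^\pm_\mu\|_S\le Ke(\mu)^{1/2}.
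\end{equation}
Constants may depend on $K$, except in Lemma \ref{fixed}.

We write $X\lap Y$ if $X\lesssim Y$ up to powers of $\log M$ and of the logarithms of the frequencies occurring in $Y$. The quantity $N(\la,\mu)$ defined below counts as containing only $\la$. In the final sums, the logarithm of a frequency above $\tau$ always comes with a negative power of its ratio to $\tau$. Powers of $\log M$ are absorbed by $\delta^{1/4}$. The letter $c$ denotes small constants.

\begin{lemma}\label{fixed} At each time, for $\la>1$,
\begin{gather*}
\|(\partial\phi_\la,\partial\bA_\la,\nabla A_{0,\la},F_{\le\la},\Phi_{\le\la})\|_2\lesssim e(\la)^{1/2},\qquad\|P_\la(A\phi)\|_2\lesssim e(\la)\la^{-1/2},\\
\|u_{\le1}\|_{L^6\cap L^\infty}+\|\partial u_{\le1}\|_{L^3\cap L^\infty}\lesssim\delta^{1/2},\qquad\|j_{\le1}\|_{L^{3/2}\cap L^\infty}\lesssim\delta.
\end{gather*}
\end{lemma}
\begin{proof}
Take $R=4\max(\la,M)$. The energy bounds $\nabla\tilde A,\partial_t\tilde\bA,\tilde\Phi$ in $L^2$. By the diamagnetic and Sobolev inequalities it bounds $\tilde A,\tilde\phi$ in $L^6$. Now
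\[
\nabla(\tilde A\tilde\phi)=\tilde\phi\nabla\tilde A+\tilde A\tilde{\mathbf\Phi}-i\tilde A\tilde\bA\tilde\phi\in L^{3/2}+L^2,
\]
so $\|P_\la(\tilde A\tilde\phi)\|_2\lesssim e(\la)\la^{-1/2}$. This gives the bounds for $\partial\phi$.

The commutator $\mathcal C_R=(A\phi)_{\le R}-\tilde A\tilde\phi$ vanishes when both frequencies are $\ll R$. Up to translations by $O(1/R)$ it has the form
\begin{equation}\label{comm}
R^{-1}(\nabla u_{\ll R})u_{\sim R}+P_{\lesssim R}\sum_{\mu_1\sim\mu_2\gtrsim R}u_{\mu_1}u_{\mu_2}.
\end{equation}
Bernstein's inequality gives $\|\mathcal C_R\|_2\lesssim e(R)R^{-1/2}$, and $\Phi_{\le R}=\tilde\Phi+i\mathcal C_R$. Finally, at frequencies $\lesssim\la$ the current equals
\begin{equation}\label{jdec}
\operatorname{Im}\big(\phi_{\le C\bl}\overline{\Phi_{\le C\bl}}\big)+\sum_{\mu_1\sim\mu_2\gtrsim\bl}\operatorname{Im}\big(\phi_{\mu_1}\overline{\Phi_{\mu_2}}\big).
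\end{equation}
For $\la=1$ the first term is $O(\delta)$ in $L^{3/2}$ and the second in $L^1$. This bounds $j_{\le1}$, and $\partial_tA_{0,\le1}$ by \eqref{eqA}.
\end{proof}

Let $k_{\ka,\la}$ be an $L^1$-normalized positive weight, decaying like a large power away from the box $|x_\perp|\le\ka^{-1}$, $|x_\parallel|\le\la^{-1}$. Put $\av f=(k_{\ka,\la}*|f|^2)^{1/2}$. If a multiplier $p$ is adapted to the dual box, then $|p(D)(fg)|\lesssim\av f\av g$. Also put $n(\ka)=\max(1,\ka/\ka_\mu)$.

\begin{lemma}\label{Y} Let $\psi$ be a wave of frequency $\mu$. Then
\begin{gather}
\|\psi\|_{L^\infty L^2}\lesssim\|\psi\|_Y,\qquad\|\psi\|_{L^2L^\infty}\lap\mu\|\psi\|_Y,\label{str}\\
\|\av G\psi_\om\|_{L^2}\lesssim\min\Big(\min(\ka,\ka_\mu)\|G\|_{\Sigma_\om},\ \sup_\ell\|G\|_{L^2(\ell)}\Big)\|\psi_\om\|_{Y_\om}.\label{ray}
\end{gather}
If each $G_\om$ has Fourier support in $|\xi|\ll\mu$, $|\xi_\perp|\lesssim\ka$, then
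\begin{equation}\label{bil}
\Big\|\sum_\om G_\om\psi_\om\Big\|_{L^2}\lesssim\ka\sup_\om\|G_\om\|_{\Sigma_\om}\|\psi\|_Y.
\end{equation}
\end{lemma}
\begin{proof}
The first bound is orthogonality. Let $g_\om(x)=\sup_t|\psi_\om(t,x+t\om)|$ and $k_\om=k_{\ka_\mu,\mu}$. The Fourier support gives $|\psi_\om(t,x)|\lesssim(k_\om*g_\om)(x-t\om)$. Test this against $a(t)\in L^2(I)$ along an arbitrary curve $x(t)$, and apply Cauchy-Schwarz in $g_\om$ and $\om$. We are led to the kernel
\[
\sum_\om k_\om(z-h\om)\lesssim\mu^3\int_{S^2}\langle\mu(z\cdot\om-h)\rangle^{-2}d\om+\mu^2\tau^{-1}\lesssim\mu^3\langle\mu h\rangle^{-1},
\]
where $z=x(t)-x(t')$ and $h=t-t'$. Here we used that, for $|z|\lesssim\tau$, the summand is essentially constant in $\om$ at scale $\theta_\mu$. Larger $z$ give the second term. Schur's test proves \eqref{str}.

Similarly $|\psi_\om|^2$ is dominated by a transverse average of $g_\om^2(x-t\om)$ at scale $1/\ka_\mu$. Move this average onto $\av G^2$ and integrate along rays first. This gives \eqref{ray}. For \eqref{bil} note that $|G_\om|\lesssim\av{G_\om}$, that the Fourier supports of the products overlap $O(n(\ka)^2)$ times, and that $n(\ka)\min(\ka,\ka_\mu)=\ka$.
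\end{proof}

\begin{lemma}\label{sol} For $v\in\{\phi,\bA\}$ and $\la>1$,
\begin{gather}
\|v_\la\|_{L^2L^\infty}+\la^{-1}\|\partial v_\la\|_{L^2L^\infty}\lap(e(\la)\bl/\la)^{1/2},\label{S1}\\
\|v_{\le\la}\|_{L^2L^\infty}\lap(\delta\tau+e(\la))^{1/2}\lesssim\delta^{1/2}y(\la),\qquad\|\partial v_{\le\la}\|_{L^2L^\infty}\lap\bl e(\la)^{1/2},\label{S2}\\
\|(\alpha_{\le\la},\nabla V_{\le\la},\Phi_{\le\la,\tn})\|_{\Sigma_\om}\lap e(\la)^{1/2}.\label{flux}
\end{gather}
If $\la\lesssim M$, then $\|\phi_{\le\la}\|_{L^2(\ell)}\lap\delta^{1/2}$ on every ray.
\end{lemma}
\begin{proof}
Apply \eqref{str} on $\bl/\la$ subintervals to obtain \eqref{S1} and \eqref{S2}. In \eqref{comm} put the factor coming from $\phi$ in $L^2L^\infty$. This gives $\|\mathcal C_R\|_{L^2}\lap e(R)/R$, so $\|\mathcal C_R\|_{\Sigma_\om}\lap e(R)R^{-1/2}$ by Bernstein's inequality. Hence \eqref{flux} follows from \eqref{boot} and $V=-\Delta^{-1}\dv\alpha$. For frequencies $\la'\le1/\tau$ we use $\|\nabla V_{\la'}\|_{\Sigma_\om}\lesssim(\tau\la'\delta)^{1/2}$ instead.

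For the last claim take $R\sim M$ and $f=|\tilde\phi(t)|$ on a plane orthogonal to $\om$. Then $|\nabla_\perp f|\le|\tilde\Phi_\perp|$. Comparing averages of $f$ over discs of radii between $M^{-100}$ and $M^{100}$ gives
\[
\sup f\lesssim(\log M)^{1/2}\|\tilde\Phi_\perp\|_{L^2(\R^2)}+\delta^{1/2}M^{-1}.
\]
Square and integrate in time along the null plane.
\end{proof}

\begin{lemma}\label{phase} On every $\om$-ray $\ell$ we have $\|(V^\Pi_\om,\nabla V_\om^\Pi)\|_{L^2(\ell)}\lap\delta^{1/2}$. The functions $f=\nabla_\perp\Psi_\om$ and $f=\tau^{-1/2}\partial_\parallel\Psi_\om$ satisfy
\begin{equation}\label{ph1}
|f|+h^{-1/2}\|\Delta_hf\|_{L^2(\ell)}\lap\delta^{1/2}\qquad(t,t+h\in I).
\end{equation}
If $|\om-\om_0|\le\theta\lesssim\tau^{-1/2}$, then
\begin{equation}\label{ph2}
\|V_\om^\Pi-V_{\om_0}^\Pi\|_{L^2(\ell)}\lap\delta^{1/2}\theta\tau^{1/2}.
\end{equation}
Finally let $\tau_0\le\tau$, $J\subset I$, $|J|\le\tau_0$ and $|\om-\om_0|\le\theta\lesssim\tau_0^{-1/2}$. Let $\Theta$ be the phase formed with $\om_0,\tau_0,J$. Then, over $J$,
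\begin{equation}\label{ph3}
\|L_\om(\Psi_\om-\Theta)\|_{L^2(\ell)}\lap\delta^{1/2}\big(\tau_0^{-1/2}+\theta\tau_0^{1/2}\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{flux} and Bernstein's inequality in $\om^\perp$, the part of $\nabla V_\la$ with $|\xi_\perp|\lesssim\ka$ is $\lap\ka\delta^{1/2}$ in $L^2(\ell)$. This gives the first assertion, frequencies below $1/\tau$ being bounded in $L^\infty$. It also gives \eqref{ph1} for $\partial_\parallel\Psi_\om$.

We claim that $\nabla_\perp V^\Pi=Lb+g$ with $\|b\|_{L^2(\ell)}+\|g\|_{L^1(\ell)}\lap\delta^{1/2}$. The part $|\xi_\perp|\lesssim\tau^{-1/2}$ goes into $g$. On the part $|\xi|\sim\la$, $|\xi_\perp|\sim\ka\in[\tau^{-1/2},1]$ we use \eqref{n2}. Then $b$ is $\ka^{-1}$ times an adapted multiplier applied to $\alpha$, and $g$ is $\ka^{-1}$ times such a multiplier applied to $j_\tn$. The bound for $b$ follows. For $g$ insert \eqref{jdec} and use
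\begin{gather*}
\|\av{\Phi_{\le\mu,\tn}}\|_{L^2(\ell)}\lap\ka e(\mu)^{1/2},\qquad\|\av{\phi_{\le C\tau}}\|_{L^2(\ell)}\lap\delta^{1/2},\\
\|\av{\phi_\mu}\|_{L^2(\ell)}\lesssim(\tau\la e(\mu))^{1/2}/\mu .
\end{gather*}
The sum over $\mu\gtrsim\tau$ converges, and the claim follows.

Thus $\nabla_\perp\Psi_\om+b$ has variation $\lap\delta^{1/2}$ on $\ell$. Since $b\in L^2$ and $Lb\in L^2+L^1$, also $|b|\lap\delta^{1/2}$ if $|I|\ge1$. This proves \eqref{ph1} for $h\ge1$. For $h\le1$ or $|I|\le1$ use $L\nabla\Psi_\om\in L^2(\ell)$.

For \eqref{ph2} write the difference as $(\Pi_\om-\Pi_{\om_0})V_\om+(\om-\om_0)\cdot\Pi_{\om_0}\bA$. The first multiplier is $O(\theta|\xi|)$, and $|\Pi_{\om_0}\bA|\lesssim\delta^{1/2}$ by Bernstein's inequality. For \eqref{ph3} there are two further terms. One is the part of $V^\Pi_\om$ at frequencies $\gtrsim\tau_0^{1/2}$, which is $\lap(\delta/\tau_0)^{1/2}$ in $L^2(\ell)$. The other is $(\om-\om_0)\cdot\nabla\Theta$, which is $\lap\delta^{1/2}\theta$ pointwise by \eqref{ph1}.
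\end{proof}

For real $\vartheta$ we have
\begin{equation}\label{mult}
\|\Delta_h(e^{i\vartheta}v)\|_{L^2}\le\|\Delta_hv\|_{L^2}+\sup_\ell\|\Delta_h\vartheta\|_{L^2(\ell)}\|v\|_{Y_\om}.
\end{equation}
Take $\vartheta=\Psi_\om(x-z)-\Psi_\om(x)$ and use \eqref{ph1}. It follows that translation of $\psi_\om$ by $z$ is bounded in $S$ by $C(1+|z_\perp|+\tau^{1/2}|z_\parallel|)$. Hence \emph{multipliers adapted to the sectors, or to larger caps, are bounded on $S$}. We may therefore separate variables in smooth symbols by Fourier series.

The distance of a space-time frequency from the relevant half cone is called its modulation.

\begin{lemma}\label{split} Let $\|\psi\|_S\le1$ at frequency $\mu$, let $J,\tau_0$ be as in Lemma \ref{phase}, and let $d>0$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\Theta=0$, and either $\psi$ is neutral or $d\ge1$.
\item[(ii)] $\psi$ is charged, $\mu\gg1$, all its directions lie within $\theta\lesssim\tau_0^{-1/2}$ of $\om_0$, $d\gtrsim\tau_0^{-1}+\theta^2\tau_0$, and $\Theta$ is as in Lemma \ref{phase}.
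\end{enumerate}
Then, up to an error $O((M\mu)^{-10})$ in $L^\infty_t(L^2\cap L^\infty)$, the function $1_Je^{-i\Theta}\psi$ is a wave $w$ independent of $d$. On $\R^{1+3}$ we have $w=w^\flat+w^\sharp$, where both parts are bounded in $Y$ and satisfy \eqref{str}, and
\[
\|w^\sharp\|_{L^2}\lesssim d^{-1/2},\qquad\sum_\om\|L_\om w_\om^\flat\|_{L^2}^2\lesssim d.
\]
If $d\gg1/\tau_0$, then $w^\flat$ has modulation $\le cd$.
\end{lemma}
\begin{proof}
In case (ii), $\Theta$ has Fourier support in a box $Q$ of size $\ka_\mu\times\ka_\mu\times\ka_\mu\tau_0^{1/2}$ along $\om$. In the dual coordinates $|\nabla\Theta|\lap\delta^{1/2}/\ka_\mu$. Let $k$ be the kernel of a smooth cutoff equal to one on $lQ$, and expand the exponential in
\[
\int k(z)e^{-i(\Theta(x-z)-\Theta(x))}dz
\]
to order $l$. The terms of orders $1,\dots,l-1$ vanish by their Fourier support in $z$. So $e^{-i\Theta}$ has Fourier support in $2lQ$, up to a uniform error $\lap(\delta^{1/2}/\ka_\mu)^l$. For a fixed $l=l(\eta)$ this is negligible. We let $w_\om$ be the projection of $1_Je^{-i\Theta}\psi_\om$ to a slightly enlarged sector.

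In both cases Lemma \ref{phase} and \eqref{mult} give
\[
\sum_\om\|\Delta_hw_\om\|_{L^2}^2\lesssim h+h^2d.
\]
Let $w_\om^\flat$ be the average of $w_\om$ along $\om$-rays, against a kernel of integral one whose Fourier transform is adapted to $[-cd/2,cd/2]$. All assertions follow. For \eqref{str} note that $w^\flat$ is an average of waves bounded in $Y$ on translates of $J$.
\end{proof}

We discard the negligible errors from now on. For $1\le\la\lesssim\mu$ define
\[
N=N(\la,\mu)=\min\big(\mu,\ (\la\mu)^{1/2}+\la\tau^{1/2},\ \la^{3/2}\tau^{1/2}\big).
\]

\begin{lemma}\label{KT} Let $\|\psi\|_S\le1$ at frequency $\mu$, and let $\ka\le\la$. Then $\|\av\psi\|_{L^2L^\infty}\lap N(\la,\mu)$. In particular, if $f$ has frequency $\lesssim\la$, then
\[
\|f\psi\|_{L^2}\lap N\|f\|_{L^\infty L^2},\qquad\|f\psi\|_{L^1L^2}\lap N\|f\|_{L^2}.
\]
\end{lemma}
\begin{proof}
We may take $\ka=\la$ and replace $k_{\la,\la}$ by a nonnegative kernel with Fourier support in $|\xi|\le\la$. The first and third bounds follow from \eqref{str} and Bernstein's inequality. For the second we may assume $\ka_\mu\le\la\ll\mu$.

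Decompose $\psi$ into caps of angle $\theta=\la/\mu$. Only neighbouring caps interact in $k*|\psi|^2$. Cut $I$ into intervals $J$ of length $\tau_0\sim\min(\tau,1/\theta)$. On each cap and each $J$, Lemma \ref{split} applies for all $d\gtrsim1/\tau_0$, and $|\psi|=|w|$. Moreover $k*|w|^2\lesssim\sum_Q\|P_Qw\|_\infty^2$, where $Q$ runs over frequency cubes of side $\la$.

The kernel of $P_Qe^{it|\nabla|}$ is $O(\la^3\langle\la^2t/\mu\rangle^{-1})$; see Klainerman and Tataru \cite{KT}. So by $TT^*$,
\[
\|P_Qe^{it|\nabla|}f\|_{L^2(J)L^\infty}\lap(\la\mu)^{1/2}\|P_Qf\|_2 .
\]
Each dyadic modulation piece of $w$ is a superposition of modulated free waves of total norm $O(1)$. Modulations above $\la^3$ are handled by Bernstein's inequality. We obtain $\|\av\psi\|^2_{L^2L^\infty}\lap\la\mu(1+\tau\theta)$.
\end{proof}

For $1\le\la\lesssim R$ and $R\ge\tau$, summing geometric series gives
\begin{equation}\label{Z}
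Z(\la,R):=\sum_{\mu\gtrsim R}e(\mu)\frac{N(\la,\mu)}\mu\lesssim e(R)\Big(\frac\la R\Big)^\gamma\tau^{\gamma/2}\Big(\frac R\tau\Big)^{\gamma-1/2}.
\end{equation}
The peaks are at $\mu=\la\tau^{1/2}$ and $\mu=\la^2\tau$. In particular
\begin{equation}\label{Z2}
Z(\la,\bl)\lesssim\delta^{1/2}\tau^{-1/5}y(\la)e(\la)^{1/2},\qquad Z(\la,\tau)\lesssim\delta\quad\text{if }\la\lesssim\tau^{1/2}.
\end{equation}

\begin{lemma}\label{current} For $\la>1$,
\begin{equation}\label{jL2}
\|j_\la\|_{L^2}+\la\|\partial A_{0,\la}\|_{L^2}\lap\delta^{1/2}y(\la)e(\la)^{1/2}\min(\la,\tau)^{-1/10}.
\end{equation}
Consequently \eqref{S1} and \eqref{S2} also hold for $v=A_0$.
\end{lemma}
\begin{proof}
The sum in \eqref{jdec} contributes $Z(\la,\bl)$. In the first term split $\phi$ at frequency $r=c\min(\la,\tau)^{1/3}$. The part above $r$ is $\lap(\delta\tau/r+e(\la))^{1/2}$ in $L^2L^\infty$, which suffices.

The part below $r$ multiplies $\Phi_{\sim\la}=\partial\phi_{\sim\la}+iP_{\sim\la}(A\phi)$. The second summand is handled by Lemma \ref{fixed} and \eqref{S2}. For the first use \eqref{ray}, the last claim of Lemma \ref{sol}, and overlap $O(\langle r\rangle^2)$, on each of $\bl/\la$ subintervals. This gives $\langle r\rangle(\delta e(\la)\bl/\la)^{1/2}$, which suffices too. The claims on $A_0$ follow from \eqref{eqA} and Bernstein's inequality.
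\end{proof}

\section{Trilinear estimates}
\begin{prop}\label{three}
Let $\la>1$ and $\mu\gtrsim\bl$. Let $\psi_1,\psi_2$ be waves of frequency $\sim\mu$ and $S$-norm $\le1$. Let $\psi_0$ have frequency $\la$ and $S$-norm $\le1$ on each subinterval of length $\tau_0=\min(\la,\tau)$. Suppose that exactly two of the three are charged, and that one of these two is conjugated. Then every null form in $\psi_0,\psi_1,\psi_2$, integrated over $I$, is
\[
\lap\bl^{1/2}N(\la,\mu)/\la .
\]
\end{prop}
\begin{proof}
Cut $I$ into $O(\bl/\la)$ intervals $J$ of length $\le\tau_0$. Let $N_J$ be the norm of $\av{\psi_1}$ in $L^2(J)L^\infty$, with $\ka=\la$. Decompose into Whitney pieces of angle $\theta\ge\theta_0=C(\la\tau_0)^{-1/2}$, the last piece containing all smaller angles, and separate variables. The sum over caps is taken by Cauchy-Schwarz in $\psi_1,\psi_2$. The piece $\theta=\theta_0$ contributes $\theta_0\tau_0^{1/2}N_J\lesssim\la^{-1/2}N_J$.

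For $\theta>\theta_0$ let $d=\la\theta^2\gg1/\tau_0$. If $d\ge1$, apply Lemma \ref{split}(i). If $d<1$ and the waves do not travel in the same direction, do the same with $d$ replaced by $1$. Otherwise apply (ii) to both charged waves with the same $\Theta$, which cancels in the product.

By \eqref{res} the integral of $w_0^\flat w_1^\flat w_2^\flat$ vanishes; we suppress conjugates. We are left with
\[
w_0^\sharp w_1w_2+w_0^\flat w_1^\sharp w_2+w_0^\flat w_1^\flat w_2^\sharp .
\]
This contributes $\lap\theta d^{-1/2}(N_J+\la)\le\la^{-1/2}(N_J+\la)$. Sum over $J$, using $\sum N_J^2\lap N^2$ and $N\gtrsim(\la\bl)^{1/2}$.
\end{proof}

When the potential has the lowest frequency, this bound loses a factor of up to $\mu/\la$. Lemma \ref{null} recovers it. Let $\psi,\psi'$ be charged waves of frequency $\sim\mu\gtrsim\tau$ and $S$-norm $\le1$, with $\psi$ of sign $\pm$. Put
\[
H(G)=\iint\big((G_0\pm\mathbf G\cdot\hat D)\psi\big)\overline{\psi'}.
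\]

\begin{prop}\label{low}
Let $G$ be a spatial translate of $\partial_kA$ or of $(F_{0\nu})_\nu$, and let $1<\la\le c\mu$.
\begin{enumerate}
\item[(a)] $|H(G_\la)|\lap(\bl e(\la))^{1/2}$ and $|H(G_{\le1})|\lap(\tau\delta)^{1/2}$.
\item[(b)] If the signs of $\psi,\psi'$ differ, then $|H(A_{\le1})|\lesssim\delta^{1/2}$ and
\[
|H(G_\la)|\lap(\bl e(\la))^{1/2}\big(N/\mu+(\la/\mu)^{1/2}\big).
\]
\item[(c)] Let the signs agree and $\mu\gg1$. Let $V_\om^\ka$ be the part of $P_{\le\tau^{1/2}}V_\om$ with $|\xi_\perp|\sim\ka\ge\tau^{-1/2}$. Then
\[
\Big|\sum_\om\iint V_\om^\ka\psi_\om\overline{\psi'}\Big|\lap\delta^{1/2}\max(1,\ka^{-1}).
\]
For $\ka\lesssim1$ this holds for each pair of sectors separately, also after an adapted multiplier is applied to $V^\ka_\om$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $e=e(\la)$. Recall that $\|(F_\la,G_\la)\|_{L^2L^\infty}\lap(\la\bl e)^{1/2}$.

\smallskip\noindent{\bf Step 1: opposite signs.}
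Extend the half waves of $\bA_\la$ beyond $I$ as free waves, extend $\nabla A_{0,\la}$ as a constant, and cut off at distance $1/\la$ from $I$. By \eqref{eqA} and \eqref{jL2}, the part of $G_\la$ with time frequency $\gtrsim\mu$ is $\lap(\bl e)^{1/2}/\mu$ in $L^2$. Apply Lemma \ref{KT} to it.

For the other part split $\psi,\psi'$ at $d\sim\mu$. The product of the two $\flat$ parts has time frequency $\gtrsim\mu$ and does not contribute. The rest is $\lap(\la\bl e/\mu)^{1/2}$. For $A_{\le1}$ argue in the same way; its part with time frequency $\gtrsim\mu$ is $O(\delta^{1/2}/\mu)$ in $L^\infty$. This proves (b).

\smallskip\noindent{\bf Step 2: caps.}
Decompose the coefficient of $\psi_\om$ by dyadic cutoffs $p_\om(D)$ to $|\xi|\sim\la$, $|\xi_\perp|\sim\ka$. Group the directions into caps of angle
\[
\theta_C=\max(\ka,\ka_\mu)/\mu .
\]
A cap contains $O(n(\ka)^2)$ sectors and interacts with boundedly many caps of $\psi'$. So it suffices to treat one cap. If $\ka\ge\ka_\mu$, all multipliers below depend smoothly on $\om$ across the cap. Expanding in a Fourier series in $\om$, we may treat them as independent of $\om$; this only multiplies the $\psi_\om$ by unimodular constants. If $\ka<\ka_\mu$, we treat each sector separately.

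Let $p_\om$ instead cut off to the whole region $|\xi_\perp|\lesssim\ka$. Then \eqref{bil} and $\pm\hat D=\om+O(\theta_\mu)$ bound that part of $H(G)$, for any $G$ of frequency $\ll\mu$, by
\begin{equation}\label{direct}
\tau^{1/2}\sup_\om\big(\ka\|G_L\|_{\Sigma_\om}+\theta_\mu\|p_\om(D)G\|_{L^2L^\infty}\big)\|\psi\|_Y\|\psi'\|_{L^\infty L^2}.
\end{equation}
This proves (a) for $G_{\le1}$. It also handles the region $\ka\le C(\bl/\tau)^{1/2}$ for $G_\la$. In the remaining region of (a) we replace $\pm\hat D$ by $\om$, at the acceptable cost $\tau^{1/2}\theta_\mu(\la\bl e)^{1/2}$. From now on $\la\theta_C\lesssim\ka$, in both (a) and (c).

Say that a coefficient $f$ has \emph{size} $a$ if $\|fw\|_{L^2}\lap a\|w\|_Y$ for all waves $w$ with directions in the enlarged cap. The $L^2L^\infty$ norm is a size. We claim that $p(D)\alpha$, formed with any direction of the cap, has size $\ka e^{1/2}$. Indeed, $\alpha$ is affine in $\om$. Replace it in each sector of $w$ by the $\alpha$ of that sector and use \eqref{bil} and \eqref{flux}. The difference has size
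\[
\theta_C\|p(D)F\|_{L^2L^\infty}\lap\theta_C\min\big((\la\bl e)^{1/2},\ka(\la\tau e)^{1/2}\big)\lesssim\ka e^{1/2}.
\]

\smallskip\noindent{\bf Step 3: integration by parts.}
Suppose that the coefficient of $\psi_\om$ is $f_\om=L_\om b_\om+g_\om$, where $f$ and $b$ have sizes $a_f$ and $a_b$. Split both waves by Lemma \ref{split} at a parameter $d$, with a common $\Theta$. Insert a time cutoff $\zeta$ which vanishes at the ends of $I$, equals one at distance $1/d$ from them, and has $|\zeta'|\lesssim d$.

The $\sharp$ parts and the factor $1-\zeta$ contribute $a_fd^{-1/2}$. In the rest integrate by parts, writing $L_\om=L_{\om'}+(\om-\om')\cdot\nabla$ on $w'^\flat_{\om'}$. We obtain the bound
\begin{equation}\label{ibp}
a_fd^{-1/2}+a_bd^{1/2}+\sum_\om\iint|g_\om||w_\om^\flat||w'^\flat|+|\mathcal D|,
\end{equation}
where
\[
\mathcal D=\sum_{\om,\om'}\iint\zeta\,b_\om w_\om^\flat\,(\om-\om')\cdot\nabla\overline{w'^\flat_{\om'}} .
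\]
The multiplier $(\om-\om')\cdot\nabla$ is $O(\theta_C^2\mu)$ and separates in $\om$ and $\om'$. Hence
\begin{equation}\label{Dtriv}
|\mathcal D|\lap a_b\theta_C^2\mu\tau^{1/2}.
\end{equation}

The term $g_\om$ will be a multiple of $p(D)j_\tn$, for which we use \eqref{jdec}. Pair the factor $\av{\Phi_\tn}$ with $w_\om^\flat$ by \eqref{ray}, and sum over the cap by Cauchy-Schwarz. This gives a factor $\ka\|\Phi_\tn\|_{\Sigma_\om}$. Pair $\av\phi$ with $w'^\flat$, either in $L^2L^\infty$ or, at the cost of $n(\ka)$, by the ray bound of Lemma \ref{sol}. By \eqref{S2}, Lemma \ref{KT} and \eqref{Z2},
\begin{equation}\label{jterm}
\sum_\om\iint|p(D)j_\tn||w^\flat_\om||w'^\flat|\lap
\begin{cases}\ka\,\delta^{1/2}y(\la)e^{1/2}&\text{always},\\ \ka\,n(\ka)\delta&\text{if }\la\lesssim\tau^{1/2}.\end{cases}
\end{equation}

\smallskip\noindent{\bf Step 4: proof of (c).}
Use \eqref{n2} on each dyadic piece $\ka\lesssim\la\lesssim\tau^{1/2}$. Then $a_f=\delta^{1/2}\ka/\la$, $a_b=\delta^{1/2}/\ka$ and $g=\ka^{-2}p(D)j_\tn$. Take $d=1$ and $\Theta=0$. Since $\theta_C^2\mu\tau^{1/2}\lesssim\max(1,\ka)$ and $n(\ka)\le\max(1,\ka)$, the claim follows from \eqref{ibp}--\eqref{jterm}.

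\smallskip\noindent{\bf Step 5: proof of (a).}
Here $G_L$ is $\partial_kV$ or $\rho$. By \eqref{n1} and \eqref{n3} we may take
\[
b=\ka^{-1}p(D)F_\la,\quad g=\ka^{-1}p(D)j_\tn,\quad a_f=\ka e^{1/2},\quad a_b=\ka^{-1}(\la\bl e)^{1/2}.
\]
Let $d=\ka^2/\la\gg1/\min(\la,\tau)$. Then $\theta_C^2\tau\lesssim d$. So Lemma \ref{split} applies with $\tau_0=\tau$, by (i) if $d\ge1$ and by (ii) otherwise. The first three terms of \eqref{ibp} are $\lap(\bl e)^{1/2}$. If $\ka<\ka_\mu$, so is $\mathcal D$, by \eqref{Dtriv}.

Let $\ka\ge\ka_\mu$. The field $F_\la$ consists of the half waves of $\bA_\la$ and of $\nabla A_{0,\la}$. By \eqref{res} with $\theta\sim\ka/\la$, the half waves in $\zeta F_\la$ contribute to $\mathcal D$ only through modulations $\gtrsim d$. Summing over subintervals, these parts have $L^2$ norm $\lesssim(e\bl/(\la d))^{1/2}$. By \eqref{jL2} and $d\lesssim\la$, the same bound holds for all of $\nabla A_{0,\la}$. Thus \eqref{str} gives
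\[
|\mathcal D|\lap\ka^{-1}\Big(\frac{e\bl}{\la d}\Big)^{1/2}\cdot\frac{\ka^2}\mu\cdot\mu=(\bl e)^{1/2}.
\]
If $\mu>\la^{3/2}\tau^{1/2}$, we use Bernstein's inequality in place of \eqref{str}, so no $\log\mu$ appears.
\end{proof}

\section{Proof of Theorem \ref{scaled}}
We improve the three bounds in \eqref{boot}.

\medskip\noindent{\bf Claim 1:} $\|w_\mu^\pm\|_S\le Ce(\mu)^{1/2}$, with $C$ independent of $K$.

For the scalar field, the piece $w_\om=P_{\mu,\om}w^\pm$ satisfies
\[
e^{i\Psi_\om}L_\om(e^{-i\Psi_\om}w_\om)=-P_{\mu,\om}\square\phi+iV^\Pi_\om w_\om+O(\tau^{-1})w_\om .
\]
For $\bA$ the same holds without phase and potential. We apply \eqref{dual} in each sector. The data and the last term contribute $Ce(\mu)^{1/2}$ by Lemma \ref{fixed}.

The test functions $g_\om=e^{iq\Psi_\om}v'_\om$ give a wave $\psi'=\sum P_{\mu,\om}g_\om$ with $\|\psi'\|_S\lesssim1$. For $\bA$ we may take it divergence free. We show that the other terms contribute $\lesssim\delta^{1/4}e(\mu)^{1/2}$. For $\mu\lesssim1$ this follows from Lemma \ref{fixed} and the inequalities of H\"older and Bernstein. So let $\mu\gg1$.

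\smallskip\noindent{\bf Case 1:} terms estimated in $L^1L^2$.
The mass term is trivial. A cubic term with highest frequency $\mu'\gtrsim\mu$ is
\[
\lap(\delta\tau+e(\mu'))e(\mu')^{1/2}/\mu'
\]
by \eqref{S2}. For $\mu'>c\mu$, \eqref{jL2} and \eqref{S2} give
\[
\|A_{0,\mu'}\partial_t\phi_{\lesssim\mu'}\|_{L^1L^2}+\|\partial_tA_{0,\mu'}\phi_{\lesssim\mu'}\|_{L^1L^2}\lap\frac{y(\mu')}{\mu'}(\delta e(\mu'))^{1/2}(\delta\tau+e(\mu'))^{1/2}.
\]
Both bounds sum acceptably because $\gamma<3/5$. For $1<\la\le c\mu$, Lemma \ref{KT} gives
\[
\|\partial_tA_{0,\la}\phi_{\sim\mu}\|_{L^1L^2}\lap\frac{y(\la)}\la(\delta e(\la))^{1/2}\frac N\mu\,e(\mu)^{1/2}.
\]
Use $N\le\mu$ for $\la\ge\tau^{1/2}$, and $N\lesssim\la\mu\tau^{-1/2}$ otherwise. The factor $\partial_tA_{0,\le1}$ is put in $L^\infty$.

\smallskip\noindent{\bf Case 2:} the quadratic term for $\bA$, and $\bA_{>c\mu}\cdot\nabla\phi$.
Suppose first that the two input frequencies are $\mu'\gtrsim\mu$. Proposition \ref{three} with $\psi_0=\psi'$ gives the total
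\[
\lap\mu^{-1/2}Z(\mu,\mu)\lesssim(\delta e(\mu))^{1/2}\mu^{-1/10},
\]
which is acceptable. Otherwise a scalar input has the lowest frequency $\la$, and the other input has frequency $\sim\mu$. If $\la>\tau^{1/2}$, Proposition \ref{three} gives $\la^{-1}(\bl e(\la))^{1/2}e(\mu)^{1/2}$, which sums acceptably.

For the frequencies $\le\tau^{1/2}$, let the derivative fall on the low scalar. This is possible because the vector field is divergence free. Write
\[
\nabla\phi_{\le\tau^{1/2}}=\mathbf\Phi_{\le\tau^{1/2}}-i(\bA\phi)_{\le\tau^{1/2}}.
\]
The last term is $\lap\delta\tau$ in $L^1L^\infty$: use \eqref{S2} up to frequency $\tau^2$ and Bernstein's inequality beyond. So it contributes $\delta\tau\mu^{-1}e(\mu)^{1/2}$. In the sector $\om$ the vector field is orthogonal to $\om$ up to $O(\theta_\mu)$. Hence \eqref{bil} with $\ka=\tau^{1/2}$ and \eqref{flux} bound the contribution of $\mathbf\Phi$ by
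\[
\mu^{-1}\big(\tau+\theta_\mu\tau^{7/4}\big)\delta^{1/2}e(\mu)^{1/2}.
\]

\smallskip\noindent{\bf Case 3:} $-2iA_{\le c\mu}^\nu\partial_\nu\phi$ together with $iV_\om^\Pi w_\om$.
We use \eqref{half}. The function $A_\la$ is $\la^{-1}$ times an average of translates of the $\partial_kA_\la$. So Proposition \ref{low}(a) handles $\la>\tau^{1/2}$. Part (b) handles the remaining terms with opposite signs.

For equal signs replace $\pm\hat D$ by the direction $\om'$ of the input sector. This costs $\theta_\mu\tau\delta^{1/2}e(\mu)^{1/2}$. Part (c) handles $P_{\le\tau^{1/2}}V_{\om'}-V^\Pi_{\om'}$. What is left in the equation for $w_\om$ is $-i$ times the sum over neighbouring sectors $\om'$, of frequency $\sim\mu$, of
\[
[P_{\mu,\om},V^\Pi_{\om'}]w_{\om'}+(V^\Pi_{\om'}-V_\om^\Pi)P_{\mu,\om}w_{\om'}.
\]
The second term is acceptable by \eqref{ph2}, because $\theta_\mu\tau\le1$.

The commutator is an average of $(V^\Pi_{\om'}(x-z)-V^\Pi_{\om'}(x))w_{\om'}(x-z)$ over $|z_\perp|\lesssim1$, $|z_\parallel|\lesssim1/\mu$, with rapidly decaying tails. On the piece $|\xi_\perp|\sim\ka\ge\tau^{-1/2}$ the difference gains a factor $\ka$, and (c) applies. On the piece $|\xi_\perp|\lesssim\tau^{-1/2}$ the difference is $\lap(\delta/\tau)^{1/2}$ in $L^2(\ell)$, which suffices. This proves Claim 1.

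\medskip\noindent{\bf The error terms in \eqref{energy}.}
From now on $\tau=M$, $R\ge M$, $e=e(R)$, $y=y(R)$ and $x=R/M$. Thus $e\le\delta x^\gamma$ and $y=M^{1/2}x^{2/5}$. Both $\cG$ and $\cJ$ have frequency $\lesssim R$. They are commutators of $P_{\le R}$ with the nonlinearities, and vanish when all input frequencies are $\ll R$. We decompose them as follows.
\begin{itemize}
\item $\cG_1$ comes from $A^\nu_{\le cR}\partial_\nu\phi$, and $\cG_2$ from $\bA_{>cR}\cdot\nabla\phi$.
\item $\cJ_1$ is the part of the quadratic term in which the output frequency $\la$ is at most $c$ times the input frequencies $\mu$. The rest of the quadratic term is $\cJ_2$.
\item $\cG_3$ and $\cJ_3$ contain all other terms.
\end{itemize}
We have
\begin{equation}\label{rem}
\begin{gathered}
\|(\cG_3,\cJ_3)\|_{L^1L^2}\lap\delta^{1/2}ye/R,\qquad\|\cJ_2\|_{L^2}\lap e,\\
\cG_1+\cG_2=\dv W,\qquad\|W\|_{L^2}\lap e/R.
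\end{gathered}
\end{equation}
Indeed, as in \eqref{comm}, if only one factor has frequency $\gtrsim R$, then one of the others appears as $R^{-1}\nabla u_{\ll R}$. This is $\lap e^{1/2}$ in $L^2L^\infty$, as is $u_{\sim R}$.
\begin{itemize}
\item In a cubic term, put the highest frequency in $L^\infty L^2$ and the others in $L^2L^\infty$. One of the latter is of the kind just described or has frequency $\gtrsim R$. The other is bounded by \eqref{S2}.
\item In a quadratic term of $\cG_3$, put the factor with $A_0$ in $L^2$ by \eqref{jL2}, and the scalar in $L^2L^\infty$.
\item For $\cJ_2$ and $W$ use $L^2L^\infty\times L^\infty L^2$. Note that $\bA\cdot\nabla\phi=\dv(\bA\phi)$, and that $\cG_1$ has frequency $\sim R$.
\end{itemize}
The sums over high frequencies converge since $\gamma+\frac25<1$. In \eqref{energy}, $\cG_3$ and $\cJ_3$ therefore contribute $\lesssim\delta^{1/2}M^{-1/2}e$ on $I$, for any $0\le\chi\le1$.

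Pair the other terms with a test function $T$, and express the inputs by half waves. Let $\la$ be the lowest of the three frequencies, and $\mu\gtrsim R$ the size of the other two. There are two types of terms.
\begin{itemize}
\item[(I)] $\cJ_1$ and $\cG_1$ give averages of $\mu^{-1}H(G_\la)$, with $\la\lesssim R$. For $\cJ_1$ we have $G=(0,T)$. For $\cG_1$, $G$ is a translate of $\partial_kA$, because of the commutator.
\item[(II)] $\cG_2$, and $\cJ_2$ with divergence free $T$, give $\la\mu^{-2}$ times a null form. If an input scalar has frequency $\la\ll R$, one factor $\la/\mu$ comes from the commutator.
\end{itemize}
If $\|T\|_{L^\infty L^2}\lesssim e^{1/2}$, the terms of type (II) with $\la\le1$ are $\lesssim Me^{3/2}R^{-2}$, which is negligible.

\medskip\noindent{\bf Claim 2:} $\mathcal E_R$ changes by at most $C\delta^{1/4}M^{-1/2}e$ on $I$.

Take $\chi=1$. The test functions are $\tilde E$ and $\tilde\Phi_0=\partial_t\tilde\phi+i\tilde A_0\tilde\phi$. As in Lemma \ref{fixed},
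\[
\|\nabla(\tilde A_0\tilde\phi)\|_{L^2}\lap\delta^{1/2}ye^{1/2}+M^{1/2}e^{3/2}.
\]
So by \eqref{rem} the part $\tilde A_0\tilde\phi$ contributes $\lesssim\delta^{1/2}M^{-1/2}e$. By \eqref{jL2} the same holds for the pairing of $\nabla\tilde A_0$ with $\cJ_2$, which has frequency $\sim R$.

Apply Proposition \ref{low}(a) to the terms of type (I) and Proposition \ref{three} to those of type (II). Their total is
\[
\lap\sum_{\mu\gtrsim R}\frac{e(\mu)}\mu(Re)^{1/2}\lesssim e\Big(\frac eR\Big)^{1/2}\le\delta^{1/2}M^{-1/2}x^{(\gamma-1)/2}e.
\]

\medskip\noindent{\bf Claim 3:} $\|\varepsilon_\om^{1/2}\|_{\Sigma_\om}\le Ce^{1/2}$, with $C$ independent of $K$.

Let $\chi$ be smooth and increasing, with values in $[0,1]$. We show that the last term of \eqref{energy} has integral $\lesssim\delta^{1/4}e$ over $I$, uniformly in $\chi$. The claim then follows by letting $\chi$ tend to a step function. The test functions are now $T=P_\la(\chi\tilde E)$ and $T=P_\la(\chi\tilde\Phi_0)$. They are not known to lie in $S$, so we first estimate their modulation.

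Both $U=(\tilde E,\tilde B)$ and $U=\tilde\Phi$ solve symmetric systems
\[
(\partial_t-\Gamma^k\partial_k)U=f
\]
with constant coefficients. In the first case $f=(\mathbf j_{\le R},0)$. In the second case $f$ consists of $\tilde A\tilde\Phi$, $\tilde F\tilde\phi$, $m^2\tilde\phi$ and $\cG$. It is then a sum of terms $\lap ye^{1/2}$ in $L^2$ and $\lesssim e^{1/2}$ in $L^1L^2$.

The source for $\chi U$ is $\chi f+\chi'\Gamma U$, where $\Gamma=1+\om_k\Gamma^k\ge0$ and $\langle\Gamma U,U\rangle\lesssim\varepsilon_\om$. A free solution $U'$ satisfies $\iint\chi'\langle\Gamma U',U'\rangle\lesssim\|U'\|^2_{L^\infty L^2}$. By duality and Cauchy-Schwarz, the Duhamel integral of $\chi'\Gamma U$ over an interval $J$ has squared norm $\lesssim\iint_J\chi'\varepsilon_\om$. Take $J=[t,t+1/d]$, integrate in $t$, and use \eqref{boot}. We find that the part $T^\sharp$ of modulation $\ge cd$ of the propagating components of $1_IT$ satisfies
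\begin{equation}\label{Tmod}
\|T^\sharp\|_{L^2}\lap e^{1/2}\big(d^{-1/2}+\beta/d\big),
\end{equation}
where $\beta=y$ for the scalar field.

For the electric field we may take $\beta=y\min(\la,M)^{-1/10}$. This follows from \eqref{jL2} and
\[
\|P_\la(\chi j_{\la'})\|_2\lesssim\min(1,\la'/\la)^{1/2}\|j_{\la'}\|_2,
\]
which holds since $\|P_\la\chi\|_{L^2(\R)}\lesssim\la^{-1/2}$. The remaining component of the electric field is its gradient part. From $\dv(\chi\tilde E)=\chi j_{0,\le R}-\chi'\tilde\rho$ we get
\begin{equation}\label{Tgrad}
\|(1-\mathcal P)T\|_{L^2}\lap e^{1/2}\big(\la^{-1/2}+\beta/\la\big).
\end{equation}
By \eqref{rem} its pairing with $\cJ_2$ is acceptable.

In each remaining term decompose according to $\ka=\la\theta$, with a threshold $\ka_*\ge\la^{1/2}$ to be chosen. The region $\ka\lesssim\ka_*$ contributes
\begin{equation}\label{small}
\lap\frac{e(\mu)}\mu\,e^{1/2}\ka_*M^{1/2}.
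\end{equation}
For type (I) this is \eqref{direct}, using Bernstein's inequality in its second term. Note that $|\chi\tilde\rho|\le|\tilde\rho|$ in every direction. It also covers all frequencies $\le1$, with $\ka_*=1$. For type (II), put an input of frequency $\mu$ in $L^2L^\infty$.

For $\ka\gg\ka_*$, which forces $\la\gg\ka_*$, first remove the gradient part or the $A_0$ part of the low frequency field in type (I). It is estimated by \eqref{Tgrad} or \eqref{jL2}, and Lemma \ref{KT}. What is left is $\mu^{-1}$ times a null form in type (I), and $\la\mu^{-2}$ times a null form in type (II). Let $w_1,w_2$ be the inputs, and split all three factors at $d=\ka^2/\la\gg1$. By \eqref{res} we may replace $Tw_1w_2$ by
\[
T^\sharp w_1w_2+T^\flat\big(w_1^\sharp w_2+w_1w_2^\sharp-w_1^\sharp w_2^\sharp\big).
\]
Put one $\sharp$ factor in $L^2$ and an unsplit input in $L^2L^\infty$. When $T$ is the low factor use Lemma \ref{KT} instead. In the last term use Bernstein's inequality, with constant $\ka\la^{1/2}$, on the low factor. The inputs obey \eqref{Tmod} with $\beta=y$ by Lemma \ref{split}(i). Those of frequency $\mu$ obey it with $\beta=0$ and $e(\mu)$ in place of $e$. Note also that $\theta d^{-1/2}=\la^{-1/2}$ and $\theta/d=1/\ka$.

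\smallskip\noindent{\bf Case 1:} all terms except $\cJ_1$.
Here either $\mu\sim R$, or the symbol has the extra factor $\la/\mu$. The region $\ka\gg\ka_*$, including the removed parts, therefore contributes
\[
\lap\frac{e(\mu)}\mu\,e^{1/2}R\big(\ka_*^{-1/2}+y/\ka_*\big).
\]
Choose $\ka_*=CM^{1/2}x^{7/10}$. Together with \eqref{small}, the total is
\[
\lap e\cdot e^{1/2}x^{-3/10}\le\delta^{1/2}x^{(\gamma-3/5)/2}e .
\]

\smallskip\noindent{\bf Case 2:} $\cJ_1$.
Now the region $\ka\gg\ka_*$ contributes
\[
\lap\frac{e(\mu)}\mu\,e^{1/2}N\big(\la^{-1/2}+\beta/\ka_*\big).
\]
Choose $\ka_*=\la^{1/2}+(N\beta)^{1/2}M^{-1/4}$. The total for a given $\la$ is
\[
\lap e^{1/2}\Big[\frac eR(\la M)^{1/2}+\la^{-1/2}Z(\la,R)+\beta^{1/2}M^{1/4}\sum_{\mu\gtrsim R}\frac{e(\mu)}\mu N^{1/2}\Big].
\]
By \eqref{Z} the first two terms give $\lesssim\delta^{1/2}x^{-1/10}e$. The last sum is
\[
\lesssim eR^{-1/2}\big\langle\la M^{1/2}/R\big\rangle^{\gamma-1/2}\lesssim eR^{-1/2}\min(\la,M)^{1/20}.
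\]
The gain in $\beta$ cancels the last factor, and we again obtain $\delta^{1/2}x^{(\gamma-3/5)/2}e$. This proves Claim 3.

\medskip\noindent{\bf Conclusion.}
Fix $K$ much larger than the constants in Claims 1 and 3, and then take $M$ large. Summing Claim 2 over at most $M^{1/2}$ intervals gives $\mathcal E_R\le2e(R)$ on $[0,T]$. So all bounds in \eqref{boot} are improved.

For a smooth solution, all but finitely many of these bounds hold trivially on $[0,M^{3/2}]$. The others hold for small $T$. Once improved, they persist on a slightly longer interval, because the norms are subadditive in the interval, and on a very short interval they are controlled by the energy. The improved bounds pass to the limit in $T$, up to the same fixed constants. Hence we can take $T=M^{3/2}$. Negative times follow by time reversal. \qed

\section{Proof of Theorem \ref{main}}
\noindent{\bf Part (a).}
Choose $\gamma$ with $\max(\frac12,2-2s)<\gamma<\frac35$. This is possible exactly because $s>7/10$. Let $a_\la$ be the $L^2$ norm of $P_\la(\nabla\bA,\partial_t\bA,\nabla\phi,\Phi_0)(0)$, with $P_{\le1}$ for $\la=1$. Define
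\[
e_R=C_0\Big(R^{1-s}+\sum_{\la\ge1}\min(1,R/\la)^\gamma a_\la^2\Big).
\]
Then $e_R$ increases and $R^{-\gamma}e_R$ decreases. Moreover $\sum_RR^{2s-2}e_R$ is bounded in terms of $C_0$ and $\|u[0]\|_{\cH^s}$.

We check that $\mathcal E_R(0)\le e_R$ if $C_0$ is large in terms of $m$ and this norm. The usual product decomposition gives $\|j_{0,\la}\|_2\lesssim\min(\la^{3/2},\la^{5/2-2s})$. Since $s>2/3$, it follows that
\[
\|\nabla\tilde A_0\|_2+R\|A_{0,>R}\|_2\lesssim R^{(1-s)/2}.
\]
The products $\tilde A\tilde\phi$ and $(A_0\phi)_{\le R}$ are then bounded in $L^2$ using $\phi\in L^3$.

Given $T\ge1$, take a large dyadic $N_0$, a dyadic $\Lambda\sim N_0^\gamma$, and $M=N_0/\Lambda$. The function $\Lambda^{-1}u(t/\Lambda,x/\Lambda)$ is a solution with mass $m/\Lambda$. It satisfies the hypotheses of Theorem \ref{scaled} with
\[
e(R)=\Lambda^{-1}e_{\Lambda\max(R,M)},\qquad\Lambda^{-1}\lesssim\delta\lesssim N_0^{2-2s-\gamma}.
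\]
The condition $\Lambda T\le M^{3/2}$ holds for $N_0\sim CT^{2/(3-5\gamma)}$. Undoing the scaling and using Lemma \ref{fixed}, we obtain for $|t|\le T$
\begin{equation}\label{env}
\mathcal E_{N_0}(t)\le2e_{N_0},\qquad\|P_\la(\nabla\bA,\partial_t\bA,\nabla\phi,\Phi_0)(t)\|_2^2\lesssim e_\la\quad(\la\ge N_0).
\end{equation}
This bounds the high frequencies in $\cH^s$.

For the low frequencies take $R=N_0$. Integrating $\partial_t\tilde\bA$ and $|\partial_t|\tilde\phi||\le|\tilde\Phi_0|$ in time bounds $\tilde\bA$ and $\tilde\phi$ in $L^2$. Then $\nabla\tilde\phi=\tilde{\mathbf\Phi}-i\tilde\bA\tilde\phi$ is bounded in $L^2$, and $\Phi_{0,\le R}$ is bounded by Lemma \ref{fixed}. All these bounds are polynomial in $T$.

\medskip\noindent{\bf Part (b).}
Let smooth data $u_n[0]$ converge in $\cH^s$. The tails of $\sum R^{2s-2}e_R$ are then small uniformly in $n$. By \eqref{env}, so are the high frequency tails of $u_n[t]$ in $\cH^s$, for $|t|\le T$. By the equations, $P_{\le R}u_n[t]$ is uniformly Lipschitz in $t$ for each $R$.

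The Arzel\`a-Ascoli theorem gives a subsequence converging in $C([-T,T],\cH^s_{loc})$ for all $T$. The limit lies in $C(\R,\cH^s)$ and obeys (a). The potentials $A_0$ converge in $H^s_{loc}$, by the bound for $j_0$ and the decay of the kernel of $\Delta^{-1}$. As $s>1/2$, products of $H^s_{loc}$ with $H^{s-1}_{loc}$ pass to the limit, and so do the cubic terms. Thus the limit solves \eqref{mkg}.

\medskip\noindent{\bf Part (c).}
We use the theorem of Machedon and Sterbenz \cite{MS} in the following form. \emph{For $m=0$ and $s>1/2$ there are $\epsilon_0,T_0>0$ such that the solution map for smooth data extends continuously from the ball of radius $\epsilon_0$ in $\cH^s$ to $C([0,T_0],\cH^s)$.}

Let $u$ be a limit as in (b). Fix a ball $\mathcal B$ of small radius $r$, and a cutoff $\zeta$ equal to one on $2\mathcal B$ and supported in $3\mathcal B$. We localize the data $u_n[0]$ as follows.

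The scalar data are multiplied by $\zeta$, and they determine a potential $A_{0,n}^{loc}$. The fields $\bA_n$ and $E_n+\nabla A^{loc}_{0,n}$ are divergence free in $2\mathcal B$. Write them there as curls by the regularized Poincar\'e operator \cite{CM}. Cutting off the vector potentials gives compactly supported divergence free fields which agree with them on $\mathcal B$. We take these as the data for $\bA$ and $\partial_t\bA$. The new data have the same $(\bA,E,\phi,\Phi_0)$ on $\mathcal B$ as the old ones.

After rescaling $\mathcal B$ to unit size, the new data have norm $O(r^{s-1/2})$, and they converge to a limit depending only on $u[0]$. If $r$ is small in terms of the bound in (a), the corresponding solutions $u_n^{loc}$ converge, and their limit depends only on $u[0]$.

By finite speed of propagation, $u_n$ and $u_n^{loc}$ are gauge equivalent in the cone over $\mathcal B$. The gauge function vanishes at $t=0$ and has time derivative $\pm(A_{0,n}-A^{loc}_{0,n})$. Hence $u[0]$ determines $F$ in the truncated cone. Varying $\mathcal B$, it determines $F$ on a slab of height $\sim r$. In Coulomb gauge $F$ determines $A$. This in turn determines the limits of the gauge functions, and therefore $\phi$.

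Only boundedness and local convergence of the data were used, so the argument can be iterated up to any time. Thus all limits in (b) coincide. Continuity of the solution map follows by approximating each member of a convergent sequence of data by smooth data and taking a diagonal sequence. \qed

\begin{thebibliography}{KlRT}
\bibitem[BC]{BC} H. Bahouri and J.-Y. Chemin: {\sl \'Equations d'ondes quasilin\'eaires et estimations de Strichartz}. Amer. J. Math. 121 (1999).
\bibitem[CM]{CM} M. Costabel and A. McIntosh: {\sl On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}. Math. Z. 265 (2010).
\bibitem[C]{C} S. Cuccagna: {\sl On the local existence for the Maxwell-Klein-Gordon system in $\R^{3+1}$}. Comm. PDE 24 (1999).
\bibitem[EM]{EM} D. Eardley and V. Moncrief: {\sl The global existence of Yang-Mills-Higgs fields in 4-dimensional Minkowski space I, II}. Comm. Math. Phys. 83 (1982).
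\bibitem[G]{G} C. Gavrus: {\sl The gauge-invariant I-method for Yang-Mills}. arXiv:2208.01503.
\bibitem[KRT]{KRT} M. Keel, T. Roy and T. Tao: {\sl Global well-posedness of the Maxwell-Klein-Gordon equation below the energy norm}. Discrete Contin. Dyn. Syst. 30 (2011).
\bibitem[KM]{KM} S. Klainerman and M. Machedon: {\sl On the Maxwell-Klein-Gordon equation with finite energy}. Duke Math. J. 74 (1994).
\bibitem[KM1]{KM1} S. Klainerman and M. Machedon: {\sl Space-time estimates for null forms and the local existence theorem}. Comm. Pure Appl. Math. 46 (1993).
\bibitem[KlRT]{KlRT} S. Klainerman, I. Rodnianski and T. Tao: {\sl A physical space approach to wave equation bilinear estimates}. J. Anal. Math. 87 (2002).
\bibitem[KT]{KT} S. Klainerman and D. Tataru: {\sl On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$}. J. Amer. Math. Soc. 12 (1999).
\bibitem[KST]{KST} J. Krieger, J. Sterbenz and D. Tataru: {\sl Global well-posedness for the Maxwell-Klein-Gordon equation in 4+1 dimensions: small energy}. Duke Math. J. 164 (2015).
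\bibitem[MS]{MS} M. Machedon and J. Sterbenz: {\sl Almost optimal local well-posedness for the (3+1)-dimensional Maxwell-Klein-Gordon equations}. J. Amer. Math. Soc. 17 (2004).
\bibitem[P]{P} H. Pecher: {\sl Low regularity local well-posedness for the Maxwell-Klein-Gordon equations in Lorenz gauge}. arXiv:1308.1598.
\bibitem[RT]{RT} I. Rodnianski and T. Tao: {\sl Global regularity for the Maxwell-Klein-Gordon equation with small critical Sobolev norm in high dimensions}. Comm. Math. Phys. 251 (2004).
\bibitem[ST]{ST} S. Selberg and A. Tesfahun: {\sl Finite-energy global well-posedness of the Maxwell-Klein-Gordon system in Lorenz gauge}. Comm. PDE 35 (2010).
\bibitem[SmT]{SmT} H. Smith and D. Tataru: {\sl Sharp local well-posedness results for the nonlinear wave equation}. Ann. of Math. 162 (2005).
\bibitem[T]{T} T. Tao: {\sl Global regularity of wave maps II. Small energy in two dimensions}. Comm. Math. Phys. 224 (2001).
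\bibitem[Ta]{Ta} D. Tataru: {\sl On global existence and scattering for the wave maps equation}. Amer. J. Math. 123 (2001).
\end{thebibliography}
\end{document}
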